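\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand\A{\mathcal{A}}
\newcommand\E{\mathcal{E}}
\newcommand\LL{\mathfrak{L}}
\newcommand\CC{\mathbb{C}}
\newcommand\GG{\mathbb{G}}
\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\p{\partial}
\newcommand\vp{\varphi}

\begin{document}

\title{\bf The global Lie-Tresse theorem\\ without Spencer cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kruglikov and Lychagin on a transitive
algebraic pseudogroup acting on a differential equation: the singularities are
determined in a finite jet order, and the rational-polynomial invariants separate
the other orbits and are generated by finitely many invariants and derivations.
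The homological part of the original proof is replaced by two applications of one
elementary lemma.%
\footnote{Keywords: pseudogroup action, differential invariant, Tresse derivative,
geometric quotient, separant, Dickson's lemma.}
\end{abstract}

\section*{Introduction}

Lie and Tresse \cite{Tr} discovered that all differential invariants of a
pseudogroup can be obtained from finitely many of them by invariant
differentiation. Local versions of this principle are proved in
\cite{Kum,MMR,KL1,OP,Ar}. The global version, for algebraic actions, is due to
Kruglikov and Lychagin \cite{KL2}. It underlies recent work on relative
invariants \cite{KS} and on moving frames \cite{Kr}, and we know of no proof
other than the original one.

The difficulty in the global theorem is uniformity in the jet order.
Rosenlicht's theorem gives a quotient in each order after a proper closed set is
removed, and one must show that a single set of finite order serves for all
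orders. In \cite{KL2} this is done by stabilizing a symbolic system attached to
the orbits and comparing the Spencer cohomology of three complexes.

Here we use an older observation: when an algebraic relation is differentiated
repeatedly, the coefficient of the highest derivative stays the same. Finitely
many denominators therefore suffice for infinitely many relations. Applied to
the components of prolonged vector fields, this shows that the dimension of the
orbits is constant outside a set of finite order. Applied to the derivatives of
invariants, it makes them part of a polynomial coordinate system. The theorem
then follows because an affine space is connected.

\subsection{Algebraic actions}\label{S01}

Let $M$ be a smooth manifold of dimension $m$, and let $J^k$ be the space of
$k$-jets of its $n$-dimensional submanifolds, with projections $\pi_{k,l}$.
Let $G$ be a Lie pseudogroup on $M$ with jet groupoids $G^k$, and let
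$\E=\{\E^k\subset J^k\}$ be a differential equation. A subscript $a\in M$
denotes the stabilizer of $a$ or the fiber over $a$, and a superscript $(1)$
denotes the first prolongation. We make the standing assumptions of \cite{KL2}:
$G$ is transitive and algebraic, $\E$ is invariant, algebraic and irreducible,
and both are formally integrable. They are used in the following form.
\begin{enumerate}
\item[(A)] The $G^k$ are Lie groupoids, $G^0=M\times M$,
$G^{k+1}\subset(G^k)^{(1)}$, and $G^{k+1}\to G^k$ is a bundle. Each $G^k_a$ is an
algebraic subgroup of the group of $k$-jets of diffeomorphisms fixing $a$.
\item[(B)] The $\E^k$ are $G^k$-invariant submanifolds, $\E^0=M$,
$\E^{k+1}\subset(\E^k)^{(1)}$, and $\E^{k+1}\to\E^k$ is a bundle. Each $\E^k_a$
is an irreducible algebraic subvariety of $J^k_a$.
\end{enumerate}
Beyond the orders of $G$ and $\E$, algebraicity and irreducibility are inherited,
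since the prolongations are algebraic affine bundles. No freeness of the action
is assumed.

By transitivity, invariant subsets of $\E^k$ correspond to $G^k_a$-invariant
subsets of one fiber $\E^k_a$, and the Zariski topology refers to this fiber.
Let $X^k$ and $\GG^k$ be the complexifications (complex Zariski closures) of
$\E^k_a$ and $G^k_a$. As in Rosenlicht's theorem, geometric quotients and
separation refer to the orbits of $\GG^k$ in $X^k$. The orbits of $G^k$ itself
will be called {\em real orbits}; in general rational functions cannot separate
them (\S\ref{S42}). For $k=\infty$ we take projective limits of the spaces and of
the groups.

\subsection{Statement of the results}\label{S02}

\begin{theorem}\label{Thm1}
Assume {\rm(A)} and {\rm(B)}. There are an integer $l$ and a proper Zariski closed
invariant set $S\subset\E^l$ such that, for every $k\ge l$, the action of $G^k$ on
$\E^k\setminus\pi_{k,l}^{-1}(S)$ has a geometric quotient $Y^k$. The orbits in
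this set, real or complex, are closed and have equal dimensions. Moreover, $Y^k$
is the product of $Y^l$ and an affine space.
\end{theorem}

Let $\mathfrak{P}_l(\E)$ consist of the functions of finite order on $\E^\infty$
that depend smoothly on the point of $M$, rationally on the jets of order
$\le l$, and polynomially on the higher jets.

\begin{theorem}\label{Thm2}
One can choose $l$ and $S$ in Theorem \ref{Thm1} so that the algebra
$\A=\mathfrak{P}_l(\E)^G$ has the following properties.
\begin{enumerate}
\item[\rm(a)] There are $I_1,\dots,I_t\in\A$ and commuting rational invariant
derivations $\nabla_1,\dots,\nabla_s:\A\to\A$ such that $\A$ is generated, as an
algebra over the field $\R(I_1,\dots,I_t)$, by the iterated derivatives
$\nabla_JI_i$. Moreover, $\A$ is a polynomial ring over this field.
\item[\rm(b)] The elements of $\A$ that are regular on
$\E^\infty\setminus\pi_{\infty,l}^{-1}(S)$ separate the orbits in this set. Two
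points not separated by them lie in one real orbit if and only if their $l$-jets do.
\end{enumerate}
\end{theorem}

These statements contain Theorems 1 and 2 of \cite{KL2}. The bounds on $t$ and
$s$ that accompany them there are proved in \S\ref{S33}.

\subsection{Sources of the method and outline}\label{S03}

Besides standard facts on jets and Lie equations, we use Dickson's lemma,
Hilbert's basis theorem, and two classical results on finite-dimensional
quotients, stated in \S\ref{S11}. No result of \cite{KL2} is assumed.

Several ideas are borrowed. The reduction to a fiber, the appeal to Rosenlicht's
theorem and the construction of the $\nabla_j$ follow \cite{KL2}. Noetherian
arguments for symbols, and brackets with vector fields that move the base point,
occur in \cite{Kum,KL1,KL2}. Lemma \ref{L} is an abstract form of the method of
principal and parametric derivatives of Tresse, Riquier and Janet, with Ritt's
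separants \cite{Ri}. Part (i) of Proposition \ref{P2} is close to Tressl's
structure theorem for differential algebras \cite{Ts}, and our use of
differentials there goes back to Johnson \cite{J}. Proposition \ref{P1} is a
differential counterpart of the generic freeness lemma of Hochster and Roberts
\cite[Lemma 8.1]{HR}. What appears to be new is the bigraded list in its proof,
and the direct deduction of both theorems from the two propositions.

Section \ref{S1} transfers the problem to one fiber. Section \ref{S2} contains
the lemma and its two applications. The theorems are proved in Section \ref{S3},
and Section \ref{S4} gives two examples.

\section{Pseudogroup actions on a fiber}\label{S1}

In this section we express the invariants and their derivatives in terms of the
fiber over a fixed point $a\in M$.

\subsection{Rational invariants and quotients}\label{S11}

Take coordinates $x^1,\dots,x^m$ centered at $a$, and put $u^j=x^{n+j}$. The jets
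of graphs $u=u(x^1,\dots,x^n)$ form a chart of $J^k$ with fiber coordinates
$u^j_\alpha$, where $\alpha\in\N^n$, $1\le|\alpha|\le k$ and
$\N=\{0,1,\dots\}$. We choose the coordinates so that the chart meets $\E^1_a$.

Let $A_k$ be the ring of real polynomials in these $u^j_\alpha$, restricted to
$\E^k_a$. By (B) it is a domain and $A_k\subset A_{k+1}$. Let $K_k$ be its field
of fractions, and $F_k\subset K_k$ the subfield of $G^k_a$-invariants. Being a
subfield of a finitely generated field, $F_k$ is finitely generated over $\R$.
The unions over $k$ are denoted by $A$, $K$, $F$. By (A), $F\cap K_k=F_k$.

Any $f\in F_k$ extends uniquely to an invariant on $\E^k$: compose it with a local
smooth family of elements of $G^k$ that take a variable point of $M$ to $a$. Such
elements act rationally on 1-jets and polynomially on higher jets. Thus $F$ is the
field of rational differential invariants, and
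\begin{equation}\label{Pl}
\mathfrak{P}_l(\E)^G=F\cap K_l[A]\qquad(l\ge1).
\end{equation}

The sets $\E^k_a\subset X^k$ and $G^k_a\subset\GG^k$ are Zariski dense. Hence
$X^k$ is irreducible, its part in the chart has coordinate ring $A_k\otimes\CC$,
and its field of invariants is $F_k\otimes\CC$. The homomorphisms
$\GG^{k+1}\to\GG^k$ have closed dense image, so they are onto.

Let a complex algebraic group act on an irreducible variety $X$. A {\em geometric
quotient\/} is an open surjective morphism $X\to Y$ whose fibers are the orbits,
and which identifies regular functions on open subsets of $Y$ with invariant
regular functions on their preimages. We quote two facts, see \cite{R} and
\cite[\S4]{PV}.
\begin{enumerate}
\item[(Q1)] (Rosenlicht) Some nonempty invariant open subset of $X$ has a
geometric quotient. Its function field is the field of rational invariants, whose
transcendence degree is thus the codimension of a generic orbit.
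\item[(Q2)] A morphism of $X$ onto a normal variety whose fibers are the orbits is
a geometric quotient.
\end{enumerate}

\subsection{Total derivatives}\label{S12}

Let $\LL$ be the formal Lie algebra of $G$ at $a$. It consists of the formal
vector fields $\xi=\sum\xi^\mu\p_\mu$ all of whose jets satisfy the linearized Lie
equations. By (A) it is closed under the bracket and maps onto the fiber at $a$ of
the Lie algebroid of each $G^k$; see \cite{SS,KSp}. In particular, the fields of
$\LL$ vanishing at $a$ map onto the Lie algebra of $G^k_a$, and we can fix
$e_1,\dots,e_m\in\LL$ with $e_\nu(a)=\p_\nu$.

The total derivatives $D_1,\dots,D_n$ act on the ring
$\R[[x^1,\dots,x^m]][u^j_\alpha]$, and so does the prolongation of $\xi\in\LL$:
\begin{equation}\label{prol}
\hat\xi=\sum_{i\le n}\xi^iD_i+\sum_{j,\,|\alpha|\ge0}D^\alpha(\vp^j_\xi)\,\p_{u^j_\alpha},
\qquad \vp^j_\xi=\xi^{n+j}-\sum_{i\le n}u^j_i\xi^i.
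\end{equation}
The prolongation does not raise the order. We write $P|\in A$ for the restriction
of an element $P$ of this ring to $\E^\infty_a$. Put
$$
\delta_i=D_i-\sum_{\nu=1}^mD_i(x^\nu)\,\hat e_\nu,\qquad 1\le i\le n.
$$
At a point of $\E^\infty_a$ the vectors $D_i$ and $\hat e_\nu$ project to vectors
tangent to each $\E^k$, and $\delta_i$ projects to zero in $T_aM$. So $\delta_i$ is
tangent to the fiber, and $\delta_i(P|)=(\delta_iP)|$ defines a derivation of $A$
and of $K$. It satisfies
\begin{equation}\label{du}
\delta_iu^j_\alpha-u^j_{\alpha+1_i}\in A_{|\alpha|},\qquad \delta_iA_k\subset A_{k+1}.
\end{equation}
The vectors $\hat e_\nu$ are tangent to the orbits. Therefore on differential
invariants $\delta_i$ is just the total derivative $D_i$, evaluated over $a$.

\subsection{Invariant derivations}\label{S13}

The horizontal differential $\hat df=\sum D_i(f)\,dx^i$ of $f\in F_k$ is an
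invariant form, because $G^{k+1}\subset(G^k)^{(1)}$. Choose
$f_1,\dots,f_s\in F$ with $\hat df_1,\dots,\hat df_s$ linearly independent over
$K$ and with $s\le n$ maximal. For $f\in F$ define $\nabla_jf$ by
$$
\hat df=\sum_{j=1}^s\nabla_j(f)\,\hat df_j .
$$
The coefficients are unique, hence invariant. So the $\nabla_j$ are derivations
of $F$, and they commute because $\hat d^{\,2}=0$. For $J\in\N^s$ we write
$\nabla_J=\nabla_1^{J_1}\cdots\nabla_s^{J_s}$. Any rational horizontal vector
fields dual to the $\hat df_j$ represent the $\nabla_j$; a Riemannian metric on
$M$ provides such fields globally.

Let $(b_{ji})$ be a left inverse over $K$ of the matrix $(\delta_if_j)$. Then
\begin{equation}\label{nab}
\delta_if=\sum_j\delta_i(f_j)\,\nabla_jf,\qquad
\nabla_jf=\sum_ib_{ji}\,\delta_if\qquad(f\in F).
\end{equation}
We extend $\nabla_j$ to a derivation of $K$ by the second formula. Fix $k_0\ge1$
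such that $K_{k_0}$ contains all $b_{ji}$ and $\delta_if_j$. For $k\ge k_0$ we have
$\nabla_jF_k\subset F_{k+1}$, and by (\ref{Pl}) the $\nabla_j$ preserve
$\mathfrak{P}_k(\E)^G$.

\section{The structure of the action in high orders}\label{S2}

In this section we obtain the two statements that are uniform in the jet order.

\subsection{A finiteness lemma}\label{S21}

Let $R\subset R'$ be domains containing $\mathbb{Q}$. A {\em list\/} is a
well-ordered family of elements of $R'$, called {\em entries}, whose index set is a
finite disjoint union of sets $\Lambda\subset\N^\rho$ with
$\Lambda+\N^\rho\subset\Lambda$. Here $\rho$ may depend on $\Lambda$. Adding a unit
vector to the index of an entry $y$ gives a {\em successor\/} $y^+$, and adding any
nonzero element of $\N^\rho$ gives a {\em descendant}. Let $R_y$ be the ring
generated by $R$ and the entries preceding $y$.

We call the list {\em differential\/} if, for every entry $y$ and each of its
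successors $y^+$, we have $y<y^+$ and there is a derivation $\p$ of $R'$ with
\begin{equation}\label{list}
\p R_y\subset R_{y^+},\qquad \p y-y^+\in R_{y^+}.
\end{equation}
An entry $y$ is {\em principal\/} if it is a root of a nonzero polynomial $P$ over
$R_y$, and {\em parametric\/} otherwise. If $P$ has the least possible degree, then
$c=P'(y)$ is nonzero, and we call it a {\em separant\/} of $y$.

\begin{lem}\label{L}
A differential list has a finite set $\Pi$ of principal entries such that every
other principal entry is a descendant of an entry in $\Pi$. If $c$ is a separant of
$y$, then $c\,y'\in R_{y'}$ for all descendants $y'$ of $y$.
\end{lem}

\begin{proof}
The first claim is Dickson's lemma: a subset of $\N^\rho$ has finitely many
minimal elements for the componentwise order.

Applying $\p$ to $P(y)=0$ and using (\ref{list}), we get $c\,y^+\in R_{y^+}$. Also
$c\in R_y[y]\subset R_{y^+}$. So $y^+$ is a root of a linear polynomial over
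$R_{y^+}$ with the same separant $c$, and we can repeat the argument.
\end{proof}

\subsection{Dimensions of the orbits}\label{S22}

For $0\ne h\in A$, a homomorphism of $\R$-algebras $a_\infty:A[1/h]\to\CC$ is a
complex infinite jet at which $h\ne0$. It determines points $a_k\in X^k$.

\begin{prop}\label{P1}
There are $l$ and $0\ne h\in A_l$ such that, for each $k\ge l$, the dimension of
the orbit $\GG^k\cdot a_k$ is the same for all $a_\infty:A[1/h]\to\CC$.
\end{prop}

This dimension is given by the rank of a family of linear forms on $\LL$. To see
that the rank cannot drop, we extend the family to one that spans all linear forms,
and then select a basis.

\begin{proof}
Let $\LL^*$ be the space of linear forms on $\LL$ that depend on a finite jet. Put
$R=A$, $V=A\otimes\LL^*$ and $R'=A\otimes\operatorname{Sym}(\LL^*)$. We regard
elements of $V$ as linear maps $\LL\to A$, and consider the following ones:
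$$
\phi^j_\alpha(\xi)=D^\alpha\vp^j_\xi\,|,\qquad
v^\mu_{\alpha\beta}(\xi)=D^\alpha\p^\beta\xi^\mu\,|
\qquad(\alpha\in\N^n,\ \beta\in\N^m).
$$
Give $\phi^j_\alpha$ the bidegree $(-1,|\alpha|)$, and $v^\mu_{\alpha\beta}$ the
bidegree $(|\beta|,|\alpha|)$. Order these entries lexicographically by bidegree,
and within one bidegree lexicographically by their indices. The successors of an
entry are obtained by increasing $\alpha$ or, for the entries with $|\beta|\ge1$
only, by increasing $\beta$.

\smallskip
{\em Step 1: the list is differential.} Let $E_\nu$ be the $A$-linear derivation of
$R'$ given on $V$ by $(E_\nu v)(\xi)=v([e_\nu,\xi])$. Let $\delta_i$ act on the
factor $A$ of $R'$, and put
$$
T_i=\delta_i+\sum_\nu D_i(x^\nu)E_\nu .
$$
We claim that, modulo $A$-linear combinations of entries of smaller bidegree than
the right-hand side,
\begin{equation}\label{shift}
E_\nu v^\mu_{\alpha\beta}\equiv v^\mu_{\alpha,\beta+1_\nu},\qquad
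T_iv^\mu_{\alpha\beta}\equiv v^\mu_{\alpha+1_i,\beta},\qquad
T_i\phi^j_\alpha\equiv\phi^j_{\alpha+1_i}.
\end{equation}

Up to derivatives of $\xi$ of order $\le|\beta|$, the function
$\p^\beta[e_\nu,\xi]^\mu$ equals $e_\nu(\p^\beta\xi^\mu)$. Apply $D^\alpha$ by the
Leibniz rule and use $e_\nu(a)=\p_\nu$. This gives the first congruence.

For the other two, write the entry as $y(\xi)=D^\alpha Q_\xi|$, where $Q_\xi$ is
$\p^\beta\xi^\mu$ or $\vp^j_\xi$. By the definition of $\delta_i$,
$$
(T_iy)(\xi)=D_iD^\alpha Q_\xi\,|-\sum_\nu D_i(x^\nu)
\Bigl([\hat e_\nu,D^\alpha]Q_\xi+D^\alpha\bigl(\hat e_\nu Q_\xi-Q_{[e_\nu,\xi]}\bigr)\Bigr)\Big| .
$$
Let $e=e_\nu$. Since $[\hat e,D_i]=-\sum_{i'\le n}D_i(e^{i'})D_{i'}$, the commutator
$[\hat e,D^\alpha]$ is an operator in total derivatives of order $\le|\alpha|$. If
$Q_\xi=\p^\beta\xi^\mu$, then, as just noted, $\hat eQ_\xi-Q_{[e,\xi]}$ contains
only derivatives of $\xi$ of order $\le|\beta|$. If $Q_\xi=\vp^j_\xi$, then
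$Q_\xi=\theta^j(\hat\xi)$ for the contact form $\theta^j=du^j-\sum u^j_idx^i$, and so
$$
\hat eQ_\xi-Q_{[e,\xi]}=(L_{\hat e}\theta^j)(\hat\xi)
=\sum_{j'}\frac{\p\vp^j_e}{\p u^{j'}}\,\vp^{j'}_\xi .
$$
In both cases the sum over $\nu$ is a combination of entries whose bidegree is at
most that of $y$. This proves (\ref{shift}).

Shifting indices by a fixed unit vector preserves our ordering. Hence (\ref{shift})
gives (\ref{list}), with $\p=T_i$ when $\alpha$ is increased and $\p=E_\nu$ when
$\beta$ is increased. In the latter case the entries $\phi^j_\alpha$ need no
separate check: they are $A$-linear combinations of entries $v^\mu_{\alpha'0}$, and
these precede every entry with $|\beta|\ge1$.

\smallskip
{\em Step 2: a basis.} Linear forms are algebraically dependent over $K$ only if
they are linearly dependent. So each principal entry $y$ satisfies $c\,y\in R_y$
for some $0\ne c\in A$, and this $c$ is a separant. Let $h$ be the product of such
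separants over $\Pi$. By Lemma \ref{L}, $h\,y\in R_y$ for every principal $y$.
Taking the part of degree one on $\LL$, we see that $h\,y$ is an $A$-linear
combination of preceding entries.

By induction along the well-ordering, each principal entry is an $A[1/h]$-linear
combination of the parametric entries preceding it. The parametric entries are
linearly independent, and the Taylor coefficients $v^\mu_{0\beta}$ span $\LL^*$.
Therefore the parametric entries form a basis of $A[1/h]\otimes\LL^*$. Under any
$a_\infty:A[1/h]\to\CC$ they become a basis of $\CC\otimes\LL^*$.

\smallskip
{\em Step 3: the rank.} Let $W_k$ be the family consisting of all $v^\mu_{00}$ and
of the $\phi^j_\alpha$ with $|\alpha|\le k$. The latter form an initial segment of
the list, and the $v^\mu_{00}$ come directly after all the $\phi^j_\alpha$. Choose
$l$ so that $h\in A_l$ and the expansions of the $v^\mu_{00}$ in our basis involve
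only members of $W_l$. For $k\ge l$ the span of $W_k$ over $A[1/h]$ is then generated
by its parametric members. So the rank of $W_k$ at $a_\infty$ does not depend on
$a_\infty$.

By (\ref{prol}), the common kernel of these forms in $\LL\otimes\CC$ consists of
the fields that vanish at $a$ and whose prolongation vanishes at $a_k$. The rank
is therefore $m+\dim\GG^k\cdot a_k$.
\end{proof}

\subsection{Invariants as coordinates}\label{S23}

\begin{prop}\label{P2}
For every sufficiently large $l$ there are $0\ne h\in A_l$ and finite families
$z^{(k)},w^{(k)}$, $k>l$, such that:
\begin{enumerate}
\item[\rm(i)] $A_k[1/h]$ is the polynomial ring over $A_{k-1}[1/h]$ in the
independent variables $z^{(k)},w^{(k)}$;
\item[\rm(ii)] each member of $z^{(k)}$ equals $\nabla_Jf$ for some $f\in F_l$ and
$|J|=k-l$;
\item[\rm(iii)] $F_k=F_{k-1}(z^{(k)})$.
\end{enumerate}
\end{prop}

\begin{proof}
{\em Step 1: symbols.} In the space of differentials of $K$ over $\R$, let
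$\Omega_k$ be the $K$-span of $dK_k$, with $\Omega_0=0$. Put
$\Sigma_k=\Omega_k/\Omega_{k-1}$, and for $f\in K_k$ let $\sigma_k(f)\in\Sigma_k$ be
the class of $df$. The Lie derivative along $\delta_i$ induces $K$-linear maps
$\tau_i:\Sigma_k\to\Sigma_{k+1}$ with $\tau_i\sigma_k(f)=\sigma_{k+1}(\delta_if)$.
By (\ref{du}), $\tau_i$ takes the symbol of $u^j_\alpha$ to that of
$u^j_{\alpha+1_i}$. So $\Sigma=\bigoplus\Sigma_k$ is a finitely generated module over
the polynomial ring $K[\tau_1,\dots,\tau_n]$.

For $k\ge k_0$ let $N_k$ be the $K$-span of $\sigma_k(F_k)$. By (\ref{nab}),
\begin{equation}\label{symb}
\tau_i\sigma_k(f)=\sum_j\delta_i(f_j)\,\sigma_{k+1}(\nabla_jf),\qquad f\in F_k .
\end{equation}
Thus $N=\bigoplus N_k$ is a submodule of $\Sigma$. By Hilbert's basis theorem there
is $r\ge k_0$ such that $N_{k+1}=\sum\tau_iN_k$ for $k\ge r$. Let $\{H_i\}$ be a
finite set of generators of the field $F_r$. By (\ref{symb}) and induction, for
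$k\ge r$ the space $N_k$ is spanned by the symbols of the $\nabla_JH_i$ with
$|J|=k-r$.

\smallskip
{\em Step 2: coordinates.} Choose $0\ne h_0\in A_r$ so that $R=A_r[1/h_0]$ contains
all $H_i$, $b_{ji}$ and $\delta_if_j$. Put $R'=K$ and $B_k=A_k[1/h_0]$. For $k\ge r$
the derivations $\delta_i$ and $\nabla_j$ map $B_k$ to $B_{k+1}$.

Form the list of the invariants $\nabla_JH_i$ with $|J|>0$, of weight $r+|J|$, and
the coordinates $u^j_\alpha$ with $|\alpha|>r$, of weight $|\alpha|$. Order it by
weight. Within one weight put the invariants first, and order each kind
lexicographically by indices. An entry $y$ of weight $k$ lies in $B_k$, and $R_y$ is
generated by $B_{k-1}$ and the preceding entries of weight $k$.

This list is differential. For an invariant entry, (\ref{list}) holds with
$\p=\nabla_j$, since the $\nabla_j$ commute on $F$. For a coordinate it holds with
$\p=\delta_i$: use (\ref{du}) for the coordinates of weight $k$, and the first formula
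of (\ref{nab}) for the invariants of weight $k$.

Let $l\ge r$ be at least the weight of every entry of $\Pi$. The separants of these
entries lie in $B_l$, so they are invertible in $A_l[1/h]$ for some nonzero multiple
$h\in A_l$ of $h_0$. By Lemma \ref{L}, every principal entry $y$ of weight $>l$ lies in
$R_y[1/h]$. Let $z^{(k)}$ be the parametric invariants and $w^{(k)}$ the parametric
coordinates of weight $k>l$. They generate $A_k[1/h]$ over $A_{k-1}[1/h]$, and by
definition they are algebraically independent over it. This proves (i). Part (ii)
holds because $\nabla_JH_i\in F_l$ for $|J|=l-r$.

\smallskip
{\em Step 3: invariants.} The invariant entries of weight $k$ precede the coordinates
of that weight, so they all lie in $K_{k-1}(z^{(k)})$. By Step 1, the symbols of
$z^{(k)}$ span $N_k$. By (i), the symbols of $z^{(k)},w^{(k)}$ form a basis of
$\Sigma_k$. Hence any $f\in F_k\subset K_{k-1}(z^{(k)},w^{(k)})$ has zero partial
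derivatives in $w^{(k)}$, that is, $f\in K_{k-1}(z^{(k)})$.

Write $f$ as a reduced fraction in $z^{(k)}$, with one coefficient of the denominator
equal to 1. The group $G^k_a$ preserves $K_{k-1}$ and fixes $f$ and $z^{(k)}$. By
uniqueness of this fraction it fixes all the coefficients, which proves (iii).
\end{proof}

\section{Quotients and differential invariants}\label{S3}

We now prove the two theorems. Fix $l\ge k_0$ large enough for both propositions,
and let $h\in A_l$ be the product of the two elements they provide. Both
propositions hold for this $h$. Let $I_1,\dots,I_t$ generate the field $F_l$.

\subsection{The geometric quotients}\label{S31}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Let $O$ be the open set $\{h\ne0\}$ in the chart of $X^l$, and $O_k$ its preimage in
$X^k$. Write $z$ and $w$ for the variables of Proposition \ref{P2} of weight $\le k$,
and $p_k$, $q_k$ for their numbers. By part (i) of that proposition,
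$$
O_k=O\times\CC^{p_k}\times\CC^{q_k},
$$
and every point of $O_k$ extends to a homomorphism $A[1/h]\to\CC$. By Proposition
\ref{P1} all orbits meeting $O_k$ have one dimension $d_k$. Since $K_k=K_l(z,w)$ and
$F_k=F_l(z)$, (Q1) gives
$$
d_k=\operatorname{trdeg}(K_k/F_k)=d_l+q_k .
$$

Let $a_l\in O$. The stabilizer of $a_l$ in $\GG^k$ acts on the fiber over $a_l$, and
all its orbits there have dimension $d_k-d_l=q_k$. As $z$ consists of invariants, it
preserves each affine space
\begin{equation}\label{aff}
\{a_l\}\times\{z\}\times\CC^{q_k}.
\end{equation}
So its orbits in (\ref{aff}) are open, and by connectedness (\ref{aff}) is a single
orbit.

Apply (Q1) to $X^l$ and shrink the quotient. We obtain a nonempty invariant open set
$U\subset\GG^l\cdot O$ on which $I=(I_1,\dots,I_t)$ is regular and is a geometric
quotient onto a smooth locally closed subvariety $Y^l\subset\CC^t$. Intersecting $U$
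with its complex conjugate, we may suppose that $U$ and $Y^l$ are defined over $\R$.
Let $S\subset\E^l$ be the invariant set with fiber $\E^l_a\setminus U$. It is Zariski
closed, and it is proper because $\E^l_a$ is dense in $X^l$.

Let $U_k\subset\GG^k\cdot O_k$ be the preimage of $U$. The invariants $z$ are regular
on $O_k$, hence on $U_k$, and we get a morphism
\begin{equation}\label{quot}
(I,z):U_k\longrightarrow Y^k=Y^l\times\CC^{p_k}.
\end{equation}
It is onto, because every orbit in $U$ meets $O$. Two points with the same value of
$I$ can be moved by $\GG^k$ to lie over one point of $O$. If they also have the same
value of $z$, they then lie in one space (\ref{aff}), hence in one orbit. Thus the
fibers of (\ref{quot}) are the orbits, and by (Q2) it is a geometric quotient.

In particular the orbits are closed and of dimension $d_k$. The real points of a
complex orbit form a manifold in which all real orbits are open. So these too are
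closed and of dimension $d_k$.
\end{proof}

\subsection{Generation and separation}\label{S32}

\begin{proof}[Proof of Theorem \ref{Thm2}]
(a) Now let $z,w$ denote the variables of all weights $>l$. By (\ref{Pl}) and
Proposition \ref{P2},
$$
\A=F_l(z)\cap K_l[z,w]=F_l[z].
$$
Indeed, an element of the intersection is an invariant polynomial in $z$ over $K_l$,
and so its coefficients are invariant. Each variable $z$ has the form $\nabla_Jf$ with
$f\in F_l=\R(I_1,\dots,I_t)$. By the chain rule it is a polynomial in the derivatives
of the $I_i$ with coefficients in $F_l$. The $\nabla_j$ preserve $\A$ by \S\ref{S13}.

(b) The invariants $I,z$ belong to $\A$ and are regular outside
$\pi_{\infty,l}^{-1}(S)$. Let two jets $a_\infty,a'_\infty$ over $U$ give them the same
values. By (\ref{quot}), for every $k$ the set $\Gamma_k$ of elements of $\GG^k$
taking $a_k$ to $a'_k$ is nonempty. For fixed $k$, the images in $\Gamma_k$ of the sets
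$\Gamma_j$, $j\ge k$, form a decreasing sequence of cosets of Lie groups with finitely
many components. Such a sequence stabilizes, and the stable images for different $k$
map onto one another. So $\varprojlim\Gamma_k$ is nonempty, and $a_\infty,a'_\infty$ lie
in one orbit.

Suppose in addition that the two jets are real and that $a_l,a'_l$ lie in one real
orbit. This orbit meets $O$, since $G^l_a$ is Zariski dense in $\GG^l$. So we may assume
$a_l=a'_l\in O$. The stabilizer of $a_l$ in $G^k_a$ has only open orbits in the real
part $\R^{q_k}$ of (\ref{aff}), hence is transitive on it. The preceding argument now
applies with $G^k_a$ in place of $\GG^k$. The converse is obvious.
\end{proof}

\subsection{The number of generators}\label{S33}

By the primitive element theorem we can take $t=\dim Y^l+1$.

Let $d$ be the dimension of the affine complex characteristic variety of $\E$, which
is the Krull dimension of the symbolic module $\Sigma$. If $d<s$, then $d$ derivations
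suffice once $l$ is increased. To see this, put $\eta_j=\sum b_{ji}\tau_i$. By
(\ref{nab}) and (\ref{symb}), $N$ is a finitely generated
$K[\eta_1,\dots,\eta_s]$-module, and its dimension is at most $d$ since
$N_k\subset\Sigma_k$. By Noether normalization, after a generic real linear change of
the $f_j$ it is finitely generated over $K[\eta_1,\dots,\eta_d]$.

Take $l$ so large that these generators have degree $\le l$, and that a finite
presentation of $\Sigma$ on the generators $\sigma_1(u^j_i)$ has coefficients in $K_l$.
For $k>l$ there is then a family $y$ of invariants $\nabla_JI_i$, with $|J|=k-l$ and
involving only $\nabla_1,\dots,\nabla_d$, whose symbols form a basis of $N_k$. The
symbols of $z^{(k)}$ form another basis, and both are defined over $K_l$. So the
transition matrix $\p y/\p z^{(k)}$ is invertible, with entries in $K_l\cap F=F_l$.
Hence $z^{(k)}$ is an $F_l$-linear combination of the $y$, up to elements of $\A$ of
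order $<k$. Induction on $k$ finishes the argument.

\section{Two examples}\label{S4}

The first example shows that Theorem \ref{Thm1} does not follow from algebraicity
alone. The second explains the convention on orbits.

\subsection{Singularities that do not stabilize}\label{S41}

Let $G$ act on $\R^3$ by
$$
(x,y,u)\mapsto\bigl(x+c_1,\ y+c_2,\ u+\psi(x,y)\bigr),\qquad \psi_y=\psi_{xx},
$$
and consider curves $y=y(x)$, $u=u(x)$ with jet coordinates $y_k,u_k$. The stabilizer
of the origin fixes $y_k$ and adds $D^k\psi$ to $u_k$. Its free parameters are
$\psi_j=\p_x^j\psi(0)$, $j\ge1$. Below, dots stand for terms with smaller $j$.

We have $D^k\psi=y_1^k\psi_{2k}+\dots$. So on the whole jet space both propositions
hold with $l=1$, $h=y_1$, $\nabla=D$, $z^{(k)}=y_k$ and $w^{(k)}=u_k$.

Now impose $y_1=0$ without its differential consequences. This set satisfies all of
(B) except the inclusion $\E^{k+1}\subset(\E^k)^{(1)}$. Substituting
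$\psi=e^{px+p^2y}$, we find that on it
$$
D^k\psi=P_k(y_2)\,\psi_k+\dots,\qquad \sum_kP_k(c)\frac{x^k}{k!}=e^{x+cx^2/2}.
$$
The orbit of a $k$-jet has less than the maximal dimension exactly where
$P_1(y_2)\cdots P_k(y_2)=0$. Since $\zeta^kP_k(-\zeta^{-2})$ is the $k$-th Hermite
polynomial, infinitely many values of $y_2$ are singular. No proper Zariski closed set
of finite order contains all the singular jets.

\subsection{Real orbits}\label{S42}

Let $G$ act on the plane by $(x,u)\mapsto(\lambda x+c_1,\lambda^{-1}u+c_2)$,
$\lambda\ne0$, and let $\E$ be the equation of straight lines. For $k\ge1$ the fiber
$\E^k_a$ is the projective line, with the action $u_1\mapsto\lambda^{-2}u_1$. All
rational invariants are constant, yet there are two open real orbits, $u_1>0$ and
$u_1<0$. Separation by rational invariants must therefore refer to complex orbits. By
Theorem \ref{Thm2}(b), the remaining real ambiguity is always visible in order $l$.

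\section{Conclusion}\label{S5}

Over a Zariski open set of $l$-jets, a triangular polynomial change of variables
divides the higher jet coordinates into two families. The coordinates $z$ are
invariant derivatives of invariants of order $l$. The coordinates $w$ can be given
arbitrary values by formal transformations that fix the $l$-jet. Stabilization of
singularities, separation of orbits and finite generation all follow from this
normal form.

\end{document}
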